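\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\mult}{mult}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\Jbar}{\overline{J}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tGamma}{\widetilde{\Gamma}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hGamma}{\widehat{\Gamma}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
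\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[Involution realizations of dihedral groups]
{Involution realizations of dihedral groups via isogenies of abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every odd $n\leq 31$, the dihedral group of order $2n$ is the
Galois group of a regular extension of $\QQ(T)$ in which all non-trivial
inertia groups have order $2$. This solves a problem of D\`ebes and Fried in
that range. The extensions come from a hyperelliptic curve on an abelian
surface, which we prove stays connected when pulled back along suitable
isogenies of odd degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article concerns Galois covers of the projective line over $\QQ$ whose
group is the dihedral group $D_n$ of order $2n$, where $n\geq 3$ is odd. We
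require the cover to be geometrically connected and its automorphisms to be
defined over $\QQ$. Following D\`ebes and Fried \cite[\S5]{DF}, we call it an
\emph{involution realization} of $D_n$ if all its non-trivial inertia groups
have order $2$. Such a cover factors as
\begin{equation}\label{eq:tower}
C'\longrightarrow C\longrightarrow \PP^1,
\end{equation}
where the second map has degree $2$ and the first is unramified with group
$\ZZ/n$. The Jacobian of $C$ then contains the group scheme $\mu_n$.

When $n$ is prime, an inertia group of order $n$ forces at least $(n-1)/2$
branch points, so a realization with few branch points has to be an involution
realization. This led D\`ebes and Fried to the problem of deciding which $D_n$
have one. The problem is open even if the number of branch points is left free.
The familiar hyperelliptic curves with a rational divisor class of order $n$ do
not solve it: they contain $\ZZ/n$ rather than $\mu_n$ in their Jacobians, and
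the resulting covers only become Galois over $\QQ(\mu_n)$.

We prove that $D_n$ has an involution realization over $\QQ$ for every odd
$n\leq 31$, see Theorem~\ref{T:main}. As we recall in Section~\ref{sec:dihedral},
elliptic curves account for $n\leq 9$, and the cases $n=11,23,29$ can be read
off from results of Mazur and Ogg on modular curves. We know of no earlier
realization for the primes $13,17,19,31$ or for $n=25,27$. We do not solve the
problem for all $n$, and Remark~\ref{R:limits} explains why our method should
not be expected to.

Our starting point is that if $J$ is the Jacobian of a genus $2$ curve and
$P\in J(\QQ)$ has order $n$, then the isogeny $J\to A=J/\langle P\rangle$ is an
unramified cover with the right group. To obtain \eqref{eq:tower} we need a
hyperelliptic curve on $A$ over which this cover stays connected. The image of
the genus $2$ curve will not do, because the cover splits over it. In
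Section~\ref{sec:curve} we take instead the highly singular curve that Bauer and
Szemberg \cite[Appendix]{Bauer98} attach to a solution of Pell's equation. We
show that its normalization $C$ is a double cover of $\PP^1$ over the base
field. We then use an inequality of Miyaoka \cite{Miyaoka} to show that many of
its branches through the origin belong to Weierstrass points.

Section~\ref{sec:isog} contains the main step. If $C$ lifted along an isogeny of
odd degree, then all those branches would still pass through a single point, and
the lifted curve would be more singular than its arithmetic genus allows. This
gives Theorem~\ref{T:connected}, and with it a general criterion for involution
realizations in Theorem~\ref{T:criterion}. In Section~\ref{sec:examples} we
apply the criterion to explicit curves, see Examples~\ref{E:quintics},
\ref{E:27} and \ref{E:31}.

\section{Dihedral covers and hyperelliptic curves}\label{sec:dihedral}

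Let $k$ be a subfield of $\CC$ with algebraic closure $\kbar$. A bar over a
variety denotes base change to $\kbar$. For a finite abelian group $H$ of odd
order we write $\Dih(H)=H\rtimes\{\pm1\}$, so that $D_n=\Dih(\ZZ/n)$. An
\emph{involution realization} of $\Dih(H)$ over $k$ is a Galois extension of
$k(T)$ with this group, in which $k$ is algebraically closed and every inertia
group has order at most $2$.

\begin{lemma}\label{L:dihedral}
Let $C$ be a smooth projective geometrically connected curve with a map
$C\to\PP^1$ of degree $2$ over $k$. Suppose that $C$ has a geometrically
connected unramified Galois cover with group $H$ over $k$. Then $\Dih(H)$ has an
involution realization over $k$, with the same branch points as $C\to\PP^1$.
\end{lemma}
\begin{proof}
The cover is given by a class $c\in H^1(C,H)=\Hom(\pi_1(C),H)$ that is
surjective on $\pi_1(\Cbar)$. The involution $\iota$ of $C$ over $\PP^1$ acts as
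$-1$ on the Jacobian, and hence on $H^1(\Cbar,H)$. Therefore
$c'=\frac12(c-\iota^*c)$ agrees with $c$ on $\pi_1(\Cbar)$, and
$\iota^*c'=-c'$. It follows that the extension of $k(C)$ cut out by $c'$ is
regular over $k$ and Galois over $k(\PP^1)$. Its group is an extension of
$\{\pm1\}$ by $H$ in which $-1$ acts by inversion, and this extension splits
because $\#H$ is odd. The inertia groups meet $H$ trivially, so they map
isomorphically to those of $C\to\PP^1$.
\end{proof}

Since $H^1(\Cbar,\ZZ/n)=\Hom(\mu_n,\Jac(\Cbar))$ as Galois modules, a curve as
in the lemma with $H=\ZZ/n$ has $\mu_n\subset\Jac(C)$. This is the translation
used in \cite[\S5]{DF}.

\begin{example}\label{E:classical}
For $n=3,5,7,9$ there is an elliptic curve $E$ over $\QQ$ with a rational point
$P$ of order $n$, and Lemma~\ref{L:dihedral} applies to the cover
$E\to E/\langle P\rangle$.

For a prime $N\equiv 11\pmod{12}$, the cover $X_1(N)\to X_0(N)$ is unramified
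and cyclic of degree $(N-1)/2$ over $\QQ$, see \cite[II.2]{Mazur}. For
$N=23,47,59,71$ the curve $X_0(N)$ is hyperelliptic \cite{Ogg}. Its
hyperelliptic quotient is $\PP^1$, because the cusps are rational. Thus $D_n$
has an involution realization over $\QQ$ for $n=11,23,29,35$.
\end{example}

\section{A hyperelliptic curve on an abelian surface}\label{sec:curve}

In this section and the next, $A$ is an abelian surface over $k$. We call $A$
\emph{admissible} if
\begin{itemize}
\item $\Abar$ is simple,
\item $\Gal(\kbar/k)$ acts trivially on the N\'eron--Severi group $\NS(\Abar)$,
\item there is an ample class $L\in\NS(\Abar)$ for which $L^2$ is not a square.
\end{itemize}
We write $\tA$ for the blow-up of $A$ at the origin, and $\equiv$ for numerical
equivalence of divisors. Recall that self-intersection numbers on an abelian
surface are even, and that on a simple one every curve is ample.

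The construction in the following lemma is that of
\cite[Appendix]{Bauer98}, where it serves to bound Seshadri constants.

\begin{lemma}\label{L:pell}
Let $A$ be admissible and let $\ell,j$ be positive integers with
$\ell^2-j^2L^2=1$. Then there is an irreducible curve $\Gamma\subset\Abar$ with
\[\Gamma^2<(\mult_0\Gamma)^2\quad\text{and}\quad\Gamma^2\leq 4\ell^2-4.\]
It is defined over $k$ and stable under $-1$.
\end{lemma}
\begin{proof}
Represent $L$ by a symmetric line bundle. The space of even sections of
$L^{\otimes 2j}$ has dimension
\[\tfrac12h^0(L^{\otimes 2j})+2=j^2L^2+2=\ell^2+1,\]
see \cite[\S4.6]{BL}. In local coordinates at the origin on which $-1$ acts by
negation, an even section only has terms of even degree. Vanishing to order
$2\ell$ therefore imposes at most $1+3+\cdots+(2\ell-1)=\ell^2$ conditions. We
obtain an effective divisor $D=\sum n_i\Gamma_i$ with $\mult_0D\geq2\ell$ and
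$D^2=4\ell^2-4$. By the Hodge index theorem,
\[\sum n_i\sqrt{\Gamma_i^2}\leq\sqrt{D^2}<\mult_0D=\sum n_i\mult_0\Gamma_i,\]
so some component $\Gamma$ satisfies both inequalities.

Let $\Gamma'$ be the image of $\Gamma$ under $-1$ or under an element of
$\Gal(\kbar/k)$. It has the same numerical class as $\Gamma$ and the same
multiplicity at $0$. The strict transforms of $\Gamma$ and $\Gamma'$ on $\tA$
are then irreducible curves with negative intersection number. Hence
$\Gamma'=\Gamma$.
\end{proof}

We fix such a curve $\Gamma$, and write
\[m=\mult_0\Gamma,\qquad s=m^2-\Gamma^2>0.\]
Let $C$ be the normalization of $\Gamma$ and let $\nu\colon C\to A$ be the
natural map. The genus $g$ of $C$ is at least $2$, because $\Abar$ is simple.
Negation on $A$ induces a non-trivial involution $\iota$ of $C$, with
$\nu\circ\iota=-\nu$.

The link between hyperelliptic curves on $A$ and rational curves on its Kummer
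surface is classical, see for instance \cite{Pirola}. The two possible values of
$s$ found below also appear in \cite{Bauer99} and \cite{BauerSchmidt}. We give a
full proof, since we need to know that the quotient of $C$ is $\PP^1$ over $k$
and not merely a conic.

\begin{lemma}\label{L:structure}
We have $C/\langle\iota\rangle\simeq\PP^1$ over $k$. The curve $\Gamma$ passes
through exactly $4-s$ points of order $2$, and is smooth at each of them.
Furthermore, one of the following holds.
\begin{enumerate}
\item[(i)] We have $s=4$ and $m\equiv2\pmod4$.
\item[(ii)] We have $s=1$, the integer $m$ is odd, and the class of $\Gamma$ is
not divisible by $2$ in $\NS(\Abar)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\hA$ be the blow-up of $A$ along $A[2]$, and let
$q\colon\hA\to X=\hA/\langle-1\rangle$ be the map to the Kummer K3 surface. It is
branched along the sixteen curves $N_x$, for $x\in A[2](\kbar)$. Put
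$m_x=\mult_x\Gamma$, let $\hGamma\subset\hA$ be the strict transform of $\Gamma$,
and let $R=q(\hGamma)$. Then $q^*R=\hGamma$, so that
\[R\cdot N_x=m_x\quad\text{and}\quad 2R^2=\hGamma^2=-s-\sum_{x\neq0}m_x^2<0.\]
An irreducible curve of negative self-intersection on a K3 surface is smooth of
genus $0$, with self-intersection $-2$. Thus $R=C/\langle\iota\rangle$ is a conic
and $\sum_{x\neq0}m_x^2=4-s\leq3$. This proves the statement about the points of
order $2$.

We use the following fact about symmetric divisors, see \cite[\S2]{Mumford} or
\cite[\S4.7]{BL}. The function $x\mapsto m_x-m_0 \pmod 2$ is a quadratic form on
$A[2](\kbar)\simeq\FF_2^4$. Its bilinear form is the mod $2$ Weil pairing of the
class of $\Gamma$, which vanishes if and only if that class is divisible by $2$.
A non-zero polynomial function on $\FF_2^4$ takes the value $1$ at least $4$
times if it has degree at most $2$, and at least $8$ times if it has degree at
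most $1$. In our case at most $5-s\leq 4$ of the $m_x$ are odd. So the number of
odd $m_x$ is $4$ or $0$.

If it is $4$, then $s=1$, the integer $m$ is odd and the bilinear form is
non-zero, which is case (ii). The restriction of $N_0$ to $R$ is then a
$k$-rational divisor of odd degree.

If it is $0$, then $s=4$ and $\Gamma\equiv2M$ for some $M\in\NS(\Abar)$. Hence
$m^2=4(M^2+1)$ with $M^2$ even, which is case (i). We have
$q_*\sO_{\hA}=\sO_X\oplus\sN^{-1}$ for a line bundle $\sN$ on $X$ over $k$, with
$\sN^{\otimes2}\simeq\sO_X(\sum N_x)$. Its restriction to $R$ has odd degree
$m/2$.

In both cases the conic $R$ carries a line bundle of odd degree over $k$, so
$R\simeq\PP^1$.
\end{proof}

The $2g+2$ fixed points of $\iota$ map to $A[2]$. Let $w$ be the number of them
that map to the origin. Each gives a branch of $\Gamma$ there, so $w\leq m$. By
Lemma~\ref{L:structure} there are $4-s$ other fixed points, and $m\equiv s\pmod
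2$. Therefore
\begin{equation}\label{eq:wdelta}
2g-2=w-s\quad\text{and}\quad m=w+2\delta\ \text{ for some integer }\delta\geq0.
\end{equation}

\begin{lemma}\label{L:lower}
We have $2w\geq5\delta+5s-16$.
\end{lemma}
\begin{proof}
Let $Y$ be a smooth complex projective surface of non-negative Kodaira
dimension, with canonical class $K$, and let $Z\subset Y$ be an irreducible curve
of geometric genus $g$. Miyaoka's inequality \cite[Theorem~1.3(i)]{Miyaoka}
states that for all $\alpha\in[0,1]$,
\[\frac{\alpha^2}{2}\bigl(Z^2+3Z\cdot K-6g+6\bigr)
-2\alpha\bigl(Z\cdot K-3g+3\bigr)+3c_2(Y)-K^2\geq0.\]
We take $Y=\tA$ and let $Z$ be the strict transform of $\Gamma$. Then $K$ is the
class of the exceptional curve, and
\[c_2(Y)=1,\qquad K^2=-1,\qquad Z\cdot K=m,\qquad Z^2=-s.\]
With $\alpha=\frac12$ and \eqref{eq:wdelta}, the inequality becomes
\[\tfrac18(6\delta+2s)-\tfrac12(4\delta-w+3s)+4\geq0,\]
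which is the stated bound.
\end{proof}

\section{Pulling back along an isogeny}\label{sec:isog}

We keep the notation of Section~\ref{sec:curve}. A lift of $\nu$ along an
isogeny gives a bound on $w$ in the direction opposite to Lemma~\ref{L:lower}.

\begin{lemma}\label{L:upper}
Let $\phi\colon B\to\Abar$ be an isogeny of odd prime degree $p$, and suppose
that $\nu=\phi\circ\nu'$ for some morphism $\nu'\colon\Cbar\to B$. Then $p$
divides $m^2-s$ and
\begin{equation}\label{eq:upper}
w\leq\frac{2\delta}{p-1}+\sqrt{\frac{2p\delta}{p-1}+s}.
\end{equation}
\end{lemma}
\begin{proof}
The morphism $\nu'+\nu'\circ\iota$ takes values in $\ker\phi$, so it is constant.
Since $p$ is odd, we can translate $\nu'$ by an element of $\ker\phi$ to arrange
that $\nu'\circ\iota=-\nu'$. The $w$ fixed points of $\iota$ above the origin of
$A$ are then sent to $B[2]\cap\ker\phi=\{0\}$.

Let $\Gamma'=\nu'(\Cbar)$. Both $\Cbar\to\Gamma'$ and $\Gamma'\to\Gamma$ are
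birational, so $\phi^*\Gamma$ is the sum of the $p$ translates of $\Gamma'$ by
$\ker\phi$. In particular $\phi^*\Gamma\equiv p\Gamma'$, and hence
\[p\,\Gamma'^2=\Gamma^2=m^2-s.\]
This proves the first statement. For $t\in\ker\phi$, put $b_t=\mult_t\Gamma'$.
We have just seen that $b_0\geq w$. Since $\phi$ is \'etale, we also have
$\sum b_t=\mult_0(\phi^*\Gamma)=m$.

The arithmetic genus of $\Gamma'$ is $\frac12\Gamma'^2+1$. It exceeds $g$ by at
least $\frac12\sum b_t(b_t-1)$, so by \eqref{eq:wdelta} we find
\[\frac{m^2-s}{p}\geq w-s+\sum_t b_t^2-m.\]
On the other hand, the Cauchy--Schwarz inequality gives
\[\sum_tb_t^2\geq b_0^2+\frac{(m-b_0)^2}{p-1}
=\frac{m^2}{p}+\frac{(pb_0-m)^2}{p(p-1)}.\]
Combining the two and using $m-w=2\delta$, we obtain
\[\Bigl(\frac{pb_0-m}{p-1}\Bigr)^2\leq\frac{2p\delta}{p-1}+s.\]
As $pb_0-m\geq pw-m=(p-1)w-2\delta$, this implies \eqref{eq:upper}.
\end{proof}

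\begin{thm}\label{T:connected}
Let $A$ be an admissible abelian surface over $k$, and let $\nu\colon C\to A$ be
as in Section~\ref{sec:curve}. Let $\phi\colon B\to A$ be an isogeny of odd degree
$n$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The group $\NS(\Abar)$ is generated by a single class $L_0$, with
$L_0^2\equiv2\pmod4$.
\item[(b)] The integer $n$ is prime to $15$.
\end{enumerate}
Then $C\times_AB$ is geometrically connected.
\end{thm}
\begin{proof}
We work over $\kbar$. If $C\times_AB$ is not connected, then the stabilizer in
$\ker\phi$ of a component lies in a subgroup $\Sigma$ of prime index $p\mid n$.
The cover $B/\Sigma\to A$ then splits over $C$, so Lemma~\ref{L:upper} applies to
it. Note that the right hand side of \eqref{eq:upper} does not increase with $p$.

First suppose that $s=4$. Lemmas~\ref{L:lower} and \ref{L:upper}, with $p\geq3$,
give
\[\tfrac52\delta+2\leq w\leq\delta+\sqrt{3\delta+4}.\]
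Hence $(\frac32\delta+2)^2\leq3\delta+4$, so that $\delta=0$ and $w=2$. This
contradicts $w=2g+2\geq6$.

By Lemma~\ref{L:structure}, the remaining case is that $s=1$, with $m$ odd and
the class of $\Gamma$ not divisible by $2$. Under hypothesis (a) this class would
be an odd multiple of $L_0$, giving $\Gamma^2\equiv2\pmod4$. But $\Gamma^2=m^2-1$
is divisible by $8$. So (b) holds and $p\geq7$. The two lemmas now give
\[\tfrac12(5\delta-11)\leq w\leq\tfrac13\delta+\sqrt{\tfrac73\delta+1}.\]
For $\delta\geq5$ this would imply $(13\delta-33)^2\leq84\delta+36$, which is
false. Thus $\delta\leq4$, and the upper bound gives $w<5$. Since $w=2g-1$ is odd
and at least $3$, we have $w=3$ and $m\in\{3,5,7,9,11\}$. Then
\[m^2-1\in\{8,24,48,80,120\}.\]
None of these is divisible by a prime $p\geq7$, contrary to Lemma~\ref{L:upper}.
\end{proof}

\begin{cor}\label{C:embed}
Let $A$ be admissible and let $\nu^*\colon A^\vee\to\Jac(C)$ be the induced
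homomorphism. Then $\nu^*$ is injective on every finite subgroup scheme of order
prime to $30$. Under hypothesis \textup{(a)} of Theorem~\ref{T:connected}, it is
injective on every finite subgroup scheme of odd order.
\end{cor}
\begin{proof}
A point of prime order $p$ in $A^\vee(\kbar)=\Pic^0(\Abar)$ determines a cyclic
isogeny $B\to\Abar$ of degree $p$. This cover splits over $\Cbar$ if the point
lies in the kernel of $\nu^*$.
\end{proof}

We can now turn rational torsion points into dihedral covers.

\begin{thm}\label{T:criterion}
Let $J$ be the Jacobian of a genus $2$ curve over $k$, and let $H\subset J(k)$ be
a subgroup of odd order $n$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] We have $\End(\Jbar)=\ZZ$.
\item[(b)] The surface $\Jbar$ is simple, all its endomorphisms are defined over
$k$, and $n$ is prime to $15$.
\end{enumerate}
Then $\Dih(H)$ has an involution realization over $k$. In case \textup{(a)} there
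is one with at most $2\ell$ branch points, where $(\ell,j)$ is the smallest
positive solution of $\ell^2-2nj^2=1$.
\end{thm}
\begin{proof}
Let $\phi\colon J\to A=J/H$ be the quotient map, let $\Theta$ be the class of a
theta divisor and let $L=\phi_*\Theta$. From $\phi^*L\equiv n\Theta$ we see that
$L$ is ample and that $L^2=2n$. This is not a square, because $n$ is odd.

In both cases $\Abar$ is simple. Since $A$ and $A^\vee$ are isogenous to $J$ over
$k$, every homomorphism $\Abar\to\Abar{}^\vee$ is defined over $k$. The group
$\NS(\Abar)$ embeds in the group of such homomorphisms, so $\Gal(\kbar/k)$ acts
trivially on it. Hence $A$ is admissible. In case (a) the group $\NS(\Abar)$ has a
single generator $L_0$. The number $L_0^2$ is even and divides $2n$, so
$L_0^2\equiv2\pmod4$.

By Theorem~\ref{T:connected}, the cover $C\times_AJ\to C$ is geometrically
connected. It is unramified, and it is Galois over $k$ with group $H$, acting by
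translations. By Lemma~\ref{L:structure}, the curve $C$ is a double cover of
$\PP^1$ over $k$. Thus Lemma~\ref{L:dihedral} provides an involution realization
with $2g+2$ branch points.

In case (a) we saw in the proof of Theorem~\ref{T:connected} that $s=4$. So
$2g+2=w\leq m$, and $m^2=\Gamma^2+4\leq4\ell^2$ by Lemma~\ref{L:pell}.
\end{proof}

\section{Realizations over the rational numbers}\label{sec:examples}

It remains to supply genus $2$ Jacobians over $\QQ$ to which
Theorem~\ref{T:criterion} applies. Points of the orders we need are known to
exist, and we claim no novelty for them. We give explicit curves because we also
have to control the endomorphisms. We follow the method of Flynn \cite{Flynn} and
Lepr\'evost \cite{Lep91,Lep95}, in which the defining polynomial is written in
several ways as a square plus a product of linear factors.

\begin{lemma}\label{L:torsion}
Let $J$ be the Jacobian of $y^2=F(x)$, where $F\in\QQ[x]$ is a squarefree quintic
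and $F(0),F(1)$ are non-zero squares. Let $P=[(0,y_0)-\infty]$ and
$Q=[(1,y_1)-\infty]$, where $y_i^2=F(i)$. Suppose that
\[aP+bQ=cP+dQ=0,\qquad\gcd(a,b,c,d)=1,\]
and that $n=|ad-bc|$ is odd and less than $39$. Then $\langle P,Q\rangle$ is
cyclic of order $n$.
\end{lemma}
\begin{proof}
The relations show that $\langle P,Q\rangle$ is a quotient of $\ZZ/n$. A function
whose only pole is at $\infty$, of order at most $4$, is a polynomial in $x$, so
its divisor is stable under $y\mapsto-y$. It follows that $iP+jQ\neq0$ whenever
$0<|i|+|j|\leq4$. The thirteen points $iP+jQ$ with $|i|+|j|\leq2$ are therefore
distinct. Every proper quotient of $\ZZ/n$ has fewer than $13$ elements.
\end{proof}

Relations as in the lemma arise from identities of the form
\[h(x)^2F(x)=G(x)^2+\lambda x^a(x-1)^b,\qquad \lambda\, h(0)h(1)\neq0.\]
Indeed, the function $h(x)y-G(x)$ then vanishes at no more than one of the two
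points above $x=0$, and likewise above $x=1$. Its divisor gives
$\pm aP\pm bQ=0$, where the signs are read off from $G(0)/h(0)$ and $G(1)/h(1)$.

For the endomorphisms we use a theorem of Zarhin \cite{Zarhin}: if the Galois
group of a quintic $F\in\QQ[x]$ is $S_5$ or $A_5$, then the Jacobian of $y^2=F(x)$
has geometric endomorphism ring $\ZZ$. The hypothesis holds as soon as $F$ is
irreducible and its Galois group contains a transposition or a $3$-cycle.

\begin{example}\label{E:quintics}
For $n=13,15,17,19,21,25$, let $J$ be the Jacobian of $y^2=F_n(x)$, where
\[\begin{aligned}
F_{13}&=(2x^2-2x+1)^2-4x^3(x-1)^2,&\quad
F_{15}&=(x^2+x-1)^2+8x^3(x-1)^2,\\
F_{17}&=(5x^2-1)^2+32x^3(x-1)^2,&
F_{19}&=(3x^2-2x+2)^2+72x^2(x-1)^3,\\
F_{21}&=(x^2-23x-2)^2+288x^4(x-1),&
F_{25}&=(10x^2-15x-3)^2+36x^5.
\end{aligned}\]
Then $\End(\Jbar)=\ZZ$ and $J(\QQ)$ contains a point of order $n$.
\end{example}
\begin{proof}
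The polynomials $F_{13},F_{15},F_{17}$ are irreducible modulo $3$. The polynomial
$F_{19}$ is irreducible modulo $5$, and $F_{21}$ is irreducible modulo $7$. The
$5$-adic Newton polygon of
\[F_{25}(x+1)=36x^5+280x^4+460x^3+225x^2+100x+100\]
shows that all its roots have valuation $2/5$. So all six are irreducible over
$\QQ$.

The factorizations into irreducibles
\[\begin{aligned}
F_{13}&\equiv7(x^2+9x+5)(x^3+10x^2+7x+6)&&\pmod{11},\\
F_{17}&\equiv-(x-4)(x-5)(x^3+4x^2+6x+6)&&\pmod{11},\\
F_{19}&\equiv2(x^2+1)(x^3+5x^2+3x+2)&&\pmod7
\end{aligned}\]
show that these three Galois groups contain a $3$-cycle. Each of $F_{21}$ and
$F_{25}$ has exactly three real roots, so complex conjugation acts as a
transposition. Finally,
\[F_{15}\equiv(x+2)^2(8x^3-x^2+5x+6)\pmod{23},\]
where the cubic is squarefree and prime to $x+2$, and $F_{15}(-2)=-23\cdot25$.
Over $\QQ_{23}$ the quadratic factor is therefore Eisenstein in $x+2$ and the cubic
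factor is unramified, so inertia at $23$ acts through a transposition. Hence
$\End(\Jbar)=\ZZ$ in all cases.

For the torsion we use the further identities
\[\begin{aligned}
F_{13}&=(2x-1)^2-4x^2(x-1)^3,\\
F_{15}&=(2x^3-x^2-x+1)^2-4x^3(x-1)^3,\\
F_{17}&=(2x^3+3x^2-2x+1)^2-4x(x-1)^5,\\
(2x+1)^2F_{19}&=(6x^3-19x^2+2x+2)^2+288x^5(x-1)^2,\\
F_{21}&=(16x^3-31x^2+41x-2)^2-256x(x-1)^5,\\
F_{25}&=(18x^3-44x^2+39x-3)^2-324x(x-1)^5.
\end{aligned}\]
Together with the definitions of the $F_n$, they show that the following
combinations of $P$ and $Q$ vanish.
\[\begin{array}{c|c|cc}
n&(y_0,y_1)&\text{first relation}&\text{second relation}\\
\hline
13&(1,1)&3P+2Q&-2P+3Q\\
15&(-1,1)&3P+2Q&-3P+3Q\\
17&(-1,4)&3P+2Q&-P+5Q\\
19&(2,3)&2P+3Q&5P-2Q\\
21&(-2,-24)&4P+Q&P-5Q\\
25&(-3,10)&5P&P+5Q
\end{array}\]
In each row the determinant is $\pm n$, and Lemma~\ref{L:torsion} applies.
\end{proof}

The next curve is the one of conductor $604$ with a point of order $27$ that is
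listed in \cite{LMFDB}.

\begin{example}\label{E:27}
Let $J$ be the Jacobian of
\[y^2=F(x)=(x+1)f(x),\qquad f(x)=x^5-x^4-3x^3+9x^2-5x+1.\]
Then $\End(\Jbar)=\ZZ$ and $J(\QQ)$ contains a point of order $27$.
\end{example}
\begin{proof}
The polynomial $f$ is irreducible modulo $3$. We have
\[f\equiv(x+44)^2(x^3+62x^2+4x+123)\pmod{151},\]
where the cubic is squarefree and prime to $x+44$, and $f(-44)=-151\cdot1115173$
is not divisible by $151^2$. As for $F_{15}$, it follows that the Galois group of
$f$ is $S_5$. Moving $x=-1$ to infinity gives a quintic model with the same Galois
group, so $\End(\Jbar)=\ZZ$.

Let $W=(-1,0)$ and let $\infty^+$ be the point at infinity where $y/x^3=1$. Put
$P=[(0,1)-W]$, $Q=[(1,2)-W]$ and $S=[\infty^+-W]$. The identities
\[F=(x^3+1)^2-4x(x-1)^2(x+1)=(x^3-2x+1)^2+4x^3=(x^3-2x+3)^2+8(x-1)\]
give the relations
\[P+2Q+2S=0,\qquad3P+3S=0,\qquad Q+5S=0.\]
Hence $P=8S$ and $27S=0$. Moreover $9S=P+S$ is non-zero, because $(0,1)+\infty^+$
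is not a canonical divisor.
\end{proof}

For our last example we rely on the literature for the torsion point.

\begin{example}\label{E:31}
There is a genus $2$ curve over $\QQ$ whose Jacobian $J$ is geometrically simple,
has all its endomorphisms defined over $\QQ$, and has a rational point of order
$31$.
\end{example}
\begin{proof}
A geometrically simple genus $2$ Jacobian over $\QQ$ with torsion subgroup
$\ZZ/31$ is recorded in \cite[Introduction]{BNSS}. It is credited there to a
search by Epoch AI, and it is of $\mathrm{GL}_2$-type, attached to the newform
1830.2.a.q that Alessandr\`i and Coppola had singled out. This form has trivial
character and squarefree level $1830=2\cdot3\cdot5\cdot61$, so $J$ is semistable.
By a theorem of Ribet \cite{Ribet}, all endomorphisms of a semistable abelian
variety over $\QQ$ are defined over $\QQ$.
\end{proof}

\begin{thm}\label{T:main}
For every odd $n$ with $3\leq n\leq31$, the group $D_n$ has an involution
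realization over $\QQ$. In particular, there is a double cover $C\to\PP^1$ over
$\QQ$ with $\mu_n\subset\Jac(C)$.
\end{thm}
\begin{proof}
For $n=3,5,7,9,11,23,29$ this is Example~\ref{E:classical}. For
$n=13,15,17,19,21,25,27$ we apply Theorem~\ref{T:criterion}(a) to
Examples~\ref{E:quintics} and \ref{E:27}. For $n=31$ we apply
Theorem~\ref{T:criterion}(b) to Example~\ref{E:31}.
\end{proof}

\begin{rmk}\label{R:branch}
Solving the Pell equation in Theorem~\ref{T:criterion} gives the following upper
bounds for the number of branch points of our realizations.
\[\begin{array}{r|rrrrrrr}
n&13&15&17&19&21&25&27\\
\hline
2\ell&102&22&70&74&26&198&970
\end{array}\]
We do not claim that these are the smallest possible.
\end{rmk}

\begin{rmk}\label{R:limits}
Any further odd torsion order that is found on a genus $2$ Jacobian over $\QQ$
with geometric endomorphism ring $\ZZ$ gives a further involution realization.
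However, the rational torsion of abelian surfaces over $\QQ$ is conjectured to be
uniformly bounded. If so, Theorem~\ref{T:criterion} reaches only finitely many
$n$ over $\QQ$, and the problem for general $n$ needs a different source of
curves.
\end{rmk}

\end{document}
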